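\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\mx}{Max}

\title{Topological invariance of the symplectic leaves of Marsden-Weinstein reductions for quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martino proved that the representation type strata of a Marsden-Weinstein reduction for a quiver are the orbits of the Hamiltonian flows. We replace these flows by arbitrary continuous isotopies and determine the orbits for every quiver, parameter and dimension vector. They are still the representation type strata, unless the variety has dimension at least four and a codimension two singularity of type $E_8$. In that case some strata merge, and we say exactly which. For subanalytic homeomorphisms there is no exception. For the symplectic reflection algebras of wreath products we find all parameters at which leaves merge, and show that the spectrum of the centre is a topological manifold only if it is smooth.
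\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A quiver variety is stratified by the way its points decompose into simple representations. Martino \cite[Theorem 1.3]{Ma} showed that the Poisson bracket determines this stratification: the strata are the symplectic leaves. Bellamy and Schedler extended this to nonzero stability conditions \cite{BS}, and Shu to tame character varieties \cite{Sh}. Closures of leaves and transverse slices are studied in \cite{BMS}.

It is known that less than the bracket suffices. The leaves can be recovered by taking singular loci repeatedly, see \cite[Proposition 3.7]{BG} and \cite{Ka}. Since smoothness of a complex analytic set is a bi-Lipschitz invariant \cite{Sa}, they are also preserved by bi-Lipschitz maps. This reasoning fails for homeomorphisms, even semialgebraic ones. A normal singular point can have a sphere as its link \cite{Bri}, and the singular locus of the quiver variety $\sym^3\C^2$ is itself singular but homeomorphic to $\C^4$. In this paper we find exactly how much of the stratification the topology determines.

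\subsection{}
Let $Q$ be a finite quiver with vertex set $I$; loops are allowed. Let $\lambda\in\C^I$ and $\alpha\in\mathbb N^I$. The Marsden-Weinstein reduction
\[
\N(\lambda,\alpha)=\mu_\alpha^{-1}(\lambda)/\!/\mathrm G(\alpha),\qquad
\mathrm G(\alpha)=\Big(\prod_{i\in I}\mathrm{GL}(\alpha_i,\C)\Big)/\C^\times,
\]
parametrises the semisimple modules of dimension $\alpha$ over the deformed preprojective algebra $\Pi_\lambda$. We give it the reduced structure and the Euclidean topology. If the $M_t$ are distinct simple modules with dimension vectors $\beta^{(t)}$, then $\bigoplus_t M_t^{\oplus e_t}$ has \emph{representation type} $\tau=(e_1,\beta^{(1)};e_2,\beta^{(2)};\dots)$.

Call two points of a space \emph{equivalent} if some homeomorphism between neighbourhoods of them takes one to the other. The \emph{topological strata} are the connected components of the equivalence classes. For our varieties, two points lie in the same topological stratum exactly when an isotopy of the whole space carries one to the other, see \ref{cs}. The \emph{subanalytic strata} are defined in the same way, using homeomorphisms with subanalytic graph.

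\subsection{}\label{A}
Our first theorem strengthens that of Martino.

\begin{thm}
Let $X=\N(\lambda,\alpha)$.
\begin{enumerate}
\item The representation type strata of $X$, that is, its symplectic leaves, are its subanalytic strata.
\item They are its topological strata if and only if either $\dim X\le2$, or no leaf of codimension two has transverse singularity of type $E_8$.
\end{enumerate}
\end{thm}

So in the absence of $E_8$ singularities, every homeomorphism between two reductions maps leaves to leaves.

\subsection{}\label{B}
We also determine the topological strata in the remaining case. Let $\I\subset\mathrm{SL}(2,\C)$ be the binary icosahedral group and let $\E=\C^2/\I$. Let $x\in X$ have type $\tau$. A combinatorial procedure applied to $\tau$, described in \ref{factor}, identifies a neighbourhood of $x$ with a neighbourhood of the origin in
\begin{equation}\label{model}
\C^{2k}\times\sym^{m_1}\E\times\dots\times\sym^{m_r}\E\times Y'.
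\end{equation}
Here $2k$ is the dimension of the leaf through $x$, and $Y'$ collects the other factors. We embed $\E$ diagonally in each $\sym^{m_j}\E$.

\begin{thm}
Near $x$, the topological stratum through $x$ is $\C^{2k}\times\E^r\times\{0\}$, except when $(k,r)=(0,1)$, in which case it is $\{x\}$. Let $\hat\tau$ be the representation type of a general point of this set. Then points of types $\tau_1,\tau_2$ are related by an isotopy of $X$ if and only if $\hat\tau_1=\hat\tau_2$.
\end{thm}

In particular, $X$ is a topological manifold at $x$ if and only if \eqref{model} is $\C^{2k}\times\E^r$ with $(k,r)\ne(0,1)$. For surfaces this is a case of Mumford's theorem \cite{Mu}. The group $\I$ plays a similar part in Lange's classification of the finite linear quotients that are manifolds \cite{La}.

The first assertion of the theorem is local. It therefore applies to every variety that is \'etale locally a quiver variety, such as those with nonzero stability condition \cite{BS} and the moduli spaces for $2$-Calabi-Yau categories treated in \cite{Da}.

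\subsection{}\label{C}
Let $\Gamma\subset\mathrm{SL}(2,\C)$ be finite and let $n\ge2$. Let $Z_{\mathbf c}$ be the centre of the symplectic reflection algebra of $S_n\ltimes\Gamma^n$ at $t=0$, see \cite{EG}. Write $\mathbf c=(c_1,\underline c)$, where $c_1$ belongs to the class of transpositions and $\underline c$ is a class function on $\Gamma\setminus\{1\}$.

\begin{thm}
The symplectic leaves of $\mx Z_{\mathbf c}$ differ from its topological strata if and only if $\Gamma\cong\I$ and $\underline c=0$. For all $\Gamma$ and $\mathbf c$, the variety $\mx Z_{\mathbf c}$ is a topological manifold if and only if it is smooth.
\end{thm}

\subsection{}
Theorem \ref{B} consists of two inclusions. We bound the topological stratum from above by an induction over the leaves, which root combinatorics reduces to a few easy families and two fourfolds. One fourfold is handled by Smith theory and the other by Kirwan surjectivity. The opposite inclusion uses the double suspension theorem of Cannon and Edwards and the homogeneity theorem of Quinn. The induction depends on roots, and we do not know whether Theorem \ref{A} holds for arbitrary symplectic singularities.

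\subsection{}
Section \ref{top} contains the topological preliminaries, and Section \ref{quiv} those on quivers. The two fourfolds are treated in Section \ref{four}, and the induction is carried out in Section \ref{ind}. In Section \ref{ico} we prove the opposite inclusion and deduce Theorems \ref{A} and \ref{B}. Theorem \ref{C} is proved in Section \ref{sra}, and Section \ref{ex} gives examples.

\section{Topological strata}\label{top}

\subsection{CS sets}\label{cs}
A \emph{CS set} is a space with a finite filtration by closed subsets $X^j$ such that each point of $X^j\setminus X^{j-1}$ has a neighbourhood filtered homeomorphic to $\R^j\times cL$. Here $cL$ is the open cone on a compact filtered space, and $X^j$ corresponds to $\R^j\times\{\text{vertex}\}$. The \emph{strata} are the components of the manifolds $X^j\setminus X^{j-1}$.

\begin{thm}[\cite{Ki}; see also {\cite[\S2.10]{Fr}}]
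The topological strata of a CS set are the strata of a CS structure on it. Each of them is a union of strata of the given structure.
\end{thm}

A compactly supported isotopy of $\R^j$ extends to one of $\R^j\times cL$, by damping it along the cone. So any two points of a topological stratum are related by an isotopy of $X$. Conversely, the track of a point under an isotopy is connected and consists of equivalent points.

\subsection{}\label{closure}
Let $Y$ be a variety with a CS structure whose strata are finitely many locally closed subvarieties. A topological stratum of $Y$ is then a locally closed subvariety and a connected manifold. It is \emph{irreducible}, because its singular locus has real codimension at least two and so cannot disconnect it.

Suppose also that $\C^\times$ acts on $Y$, preserves the strata and contracts $Y$ to a point $0$. Write $T(Y)$ for the topological stratum through $0$. It is locally closed and $\C^\times$-stable, and it contains $0$, so it is closed. We use the same notation for closed $\C^\times$-stable subvarieties of $Y$.

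\begin{lem}
Let $Z$ be a stratum of $Y$ with the same dimension as the topological stratum containing it. Then $T(Y)\subseteq T(\overline Z)$.
\end{lem}

\begin{proof}
Let $S$ be that topological stratum. By irreducibility $\overline S=\overline Z$. Choose a chart $U\cong\R^j\times cL$ at $0$ for the CS structure of Theorem \ref{cs}. The translations by $\R^j$ preserve $S\cap U$, and hence $\overline Z\cap U$. The orbit of $0\in\overline Z$ is $T(Y)\cap U$. So the points of $T(Y)\cap U$ lie in $\overline Z$ and are equivalent to $0$ there. By scaling, this holds for all points of the connected set $T(Y)$.
\end{proof}

\subsection{Homology manifolds}\label{symm}
A topological manifold is a homology manifold over $\Z$. A variety $X$ is a homology manifold if and only if $X\times\C^k$ is one. The surface $\C^2/\Gamma$ is a homology manifold exactly when $\Gamma$ is perfect, that is, when $\Gamma$ is trivial or $\I$.

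\begin{lem}
For $g\ge1$, $T(\sym^m\C^{2g}\times\C^{2k})$ is the product of the diagonal with $\C^{2k}$.
\end{lem}

\begin{proof}
At a general singular point the transverse singularity is $\C^{2g}/\{\pm1\}$, which is not a homology manifold. The set of manifold points is open, so it equals the smooth locus. The local fundamental group of the smooth locus at a point is therefore a topological invariant. This group is the stabiliser in $S_m$ of a preimage of the point, and it has order $m!$ only on the diagonal.
\end{proof}

\section{Deformed preprojective algebras}\label{quiv}

\subsection{Roots}\label{roots}
We recall some results of Crawley-Boevey \cite{CB1}. Let $\ep_i$ be the coordinate vectors and $(-,-)$ the symmetrised Ringel form. Put $p(\alpha)=1-\frac12(\alpha,\alpha)$. The \emph{fundamental region} consists of the positive vectors $\alpha$ with connected support and $(\alpha,\ep_i)\le0$ for all $i$.

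Let $\Sigma_\lambda$ be the set of dimension vectors of simple $\Pi_\lambda$-modules. It consists of the positive roots $\alpha$ with $\lambda\cdot\alpha=0$ such that $p(\alpha)>\sum p(\beta_t)$ whenever $\alpha$ is a sum of two or more positive roots $\beta_t$ with $\lambda\cdot\beta_t=0$. For $\alpha\in\Sigma_\lambda$ the variety $\N(\lambda,\alpha)$ is irreducible, and its general point is simple. The representation type strata are irreducible, of dimension $\sum_t2p(\beta^{(t)})$. From now on we call them leaves. Since they are determined by iterated singular loci, they are respected by local analytic isomorphisms.

We write $\N(\alpha)=\N(0,\alpha)$ and call such a variety a \emph{cone}. The vertex simple $S_i$ is the module of dimension $\ep_i$ on which all arrows act by zero. An element $\alpha\in\Sigma_0$ with $p(\alpha)=0$ is $\ep_i$ for a loopfree vertex $i$. All other elements lie in the fundamental region. If $p(\alpha)=1$, then $\alpha$ is the minimal imaginary root $\delta$ of an extended Dynkin subquiver, and $\N(\alpha)\cong\C^2/\Gamma$ by the McKay correspondence. The quiver with one loop corresponds to $\Gamma=1$.

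The coordinate rings are generated by traces of cycles \cite{LP}. So for $j\beta\le\alpha$, the map $\N(\beta)\to\N(\alpha)$ that adds vertex simples to $M^{\oplus j}$ is a closed embedding.

\subsection{Local models}\label{local}
For a type $\tau$, let $Q_\tau$ be a quiver with a vertex $t$ for each entry $(e_t,\beta^{(t)})$. It has $p(\beta^{(t)})$ loops at $t$, and $-(\beta^{(s)},\beta^{(t)})$ arrows between $s\ne t$.

\begin{thm}[{\cite[\S4]{CB3}, \cite[\S3]{BS}}]
A neighbourhood of a point of type $\tau$ is analytically isomorphic to a neighbourhood of $0$ in the cone $\N(e)$ for $Q_\tau$. The isomorphism is induced by an equivariant isomorphism between saturated open subsets of $\mu_\alpha^{-1}(\lambda)$ and $\mathrm G(\alpha)\times_{\mathrm G(e)}\mu_e^{-1}(0)$. The same holds for a nonzero stability condition, with stable modules in place of simple ones.
\end{thm}

Comparing stabilisers, a simple summand of dimension $f$ for $Q_\tau$ corresponds to one of dimension $\sum f_t\beta^{(t)}$, with the same multiplicity. In particular, if $\alpha\in\Sigma_\lambda$ then $e\in\Sigma_0(Q_\tau)$.

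In a cone $Y$, the leaf $L(Y)$ through $0$ is the affine space on which the loops act by scalars and the other arrows by zero. Separating the traces of the loops gives $Y=L(Y)\times Y^0$, where $Y^0$ is an open cone on a compact space. Hence the leaves of any $\N(\lambda,\alpha)$ form a CS structure, and \ref{closure} applies.

\subsection{Factorisation}\label{factor}
By \cite[Theorem 1.1 and Proposition 1.2]{CB2}, a dimension vector has a canonical decomposition $\alpha=\sum m_s\sigma_s$ with distinct $\sigma_s\in\Sigma_0$. One has $\N(\alpha)\cong\prod\sym^{m_s}\N(\sigma_s)$, and $m_s=1$ if $p(\sigma_s)>1$.

Say that $\sigma\in\Sigma_0$ has a \emph{cut} if its support is a union of two subquivers, each containing an arrow, whose intersection is a single vertex $v$ with $\sigma_v=1$. A loop at $v$ may be one of the subquivers. The moment map equation at $v$ follows from the others by taking traces, and $\mathrm G(\sigma)\cong\prod_{i\ne v}\mathrm{GL}(\sigma_i,\C)$. So $\N(\sigma)$ is the product of the cones for the two subquivers. Both restrictions of $\sigma$ lie in $\Sigma_0$, since simple modules are the closed orbits with trivial stabiliser.

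Cutting as often as possible, we write any cone $Y$ as a product of \emph{prime factors} of two kinds:
\begin{enumerate}
\item[(a)] $\sym^m(\C^2/\Gamma)$, coming from an extended Dynkin subquiver;
\item[(b)] $\N(\sigma)$, where $\sigma\in\Sigma_0$ has no cut and $p(\sigma)>1$.
\end{enumerate}
Call the factors of kind (a) with $\Gamma=\I$ \emph{icosahedral}. Separating these and the affine space $L(Y)=\C^{2k}$ from the rest gives \eqref{model}. Put
\[
D(Y)=\C^{2k}\times\E^r\times\{0\}\subseteq Y .
\]

Suppose that $Y$ is the local model of $\tau$, and that $\sym^m\E$ comes from the subquiver $\tilde K\subseteq Q_\tau$ of type $\tilde E_8$. Moving along its diagonal takes $m\delta_t$ copies of the $t$th simple summand, for each $t\in\tilde K$, and replaces them all by $m$ copies of one simple module of dimension $\sum\delta_t\beta^{(t)}$. Doing this for each icosahedral factor in turn gives the type $\hat\tau$ of Theorem \ref{B}. The exception is $(k,r)=(0,1)$, where $\hat\tau=\tau$.

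Let $\vartheta$ be the highest root of $E_8$.

\begin{lem}
Suppose that the local model of $\tau$ has an icosahedral factor. Then $\tau$ contains eight real roots $\beta_i$, with multiplicities at least $\vartheta_i$, whose Gram matrix is the Cartan matrix of $E_8$. If $\alpha\in\Sigma_\lambda$, then the multiplicities equal $\vartheta_i$, and $(\alpha,\beta_i)=0$ for all $i$.
\end{lem}

\begin{proof}
Take the eight non-extending vertices of $\tilde K$. If $\alpha\in\Sigma_\lambda$ then $e\in\Sigma_0(Q_\tau)$, so the factor is obtained by cuts alone. The extending vertex is the only one with $\delta_t=1$. Hence $e|_{\tilde K}=\delta$, and every arrow at the other eight vertices lies in $\tilde K$. Thus $(\alpha,\beta_i)=(e,\ep_i)=0$.
\end{proof}

\subsection{}\label{minimal}
We need two facts about roots. The first is standard. Write $|\beta|=\sum\beta_i$.

\begin{lem}
Let $Q$ have no loops, and let $\beta$ be minimal among the positive vectors with $(\beta,\beta)\le0$. Then $\beta$ is either the root $\delta$ of an extended Dynkin subquiver, or $\ep_i+\ep_j$ for two vertices joined by $l\ge3$ arrows. The cone $\N(\beta)$ has two leaves, and it is a homology manifold only in type $\tilde E_8$.
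\end{lem}

\begin{proof}
For $i$ in the support we have $(\beta-\ep_i,\beta-\ep_i)\ge2$, so $2(\beta,\ep_i)\le(\beta,\beta)$. Summing with weights $\beta_i$ gives $2(\beta,\beta)\le|\beta|(\beta,\beta)$. If $(\beta,\beta)<0$, then $|\beta|=2$ and we are in the second case. Otherwise $(\beta,\ep_i)=0$ on the support, which is connected by minimality, and we are in the first.

In both cases $\beta\in\Sigma_0$, and the smaller elements of $\Sigma_0$ are coordinate vectors. So there are two leaves. In the second case $\N(\beta)$ is the closure of the minimal nilpotent orbit of $\mathfrak{sl}_l$. Its link is the unit cotangent bundle of $\mathbb P^{l-1}$, which has $b_2=1$. For the first case see \ref{symm}.
\end{proof}

\subsection{The diagrams $E_n$}\label{En}
Let $E_n$ be the chain $1,2,\dots,n-1$ with a further vertex $0$ joined to $3$, so that $E_9=\tilde E_8$. Listing the vertex $0$ first, put
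\[
\delta=(3;2,4,6,5,4,3,2,1),\qquad \gamma=(4;2,5,8,7,6,5,4,3,2,1).
\]
The vector $\gamma$ lies in the fundamental region of $E_{11}$, and $p(\gamma)=2$.

\begin{lem}
Let $\alpha$ be in the fundamental region, with support $E_n$ for some $n\ge10$.
\begin{enumerate}
\item If $n\ge11$ then $\alpha\ge\gamma$, and if $n=10$ then $\alpha\ge2\delta$.
\item If $\alpha\in\Sigma_0$ then $\alpha_8\ge3$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $d=\alpha_0$ and $\alpha_n=0$, and define
\[
m_1=d-\alpha_1,\quad m_2=d+\alpha_1-\alpha_2,\quad m_3=d+\alpha_2-\alpha_3,\quad m_i=\alpha_{i-1}-\alpha_i\ \ (4\le i\le n).
\]
Then $\sum m_i=3d$. The hypotheses say that $m_1\ge\dots\ge m_n\ge1$ and $d\ge m_1+m_2+m_3$. Hence
\[
\alpha_1\ge m_2+m_3,\qquad \alpha_2\ge d+m_3,\qquad \alpha_i=m_{i+1}+\dots+m_n\ \ (i\ge3).
\]
If $n\ge11$ then $d\ge4$, and these formulas give $\alpha\ge\gamma$. If $n=10$ and $m_9\ge2$ then $d\ge6$, and they give $\alpha\ge2\delta$. In both cases $\alpha_8\ge3$.

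It remains to treat $n=10$ with $m_9=m_{10}=1$. From $\sum m_i\ge3(m_1+m_2+m_3)$ we get
\[
1\ge2(m_1+m_2+m_3)-(m_4+\dots+m_9)\ge(m_1-m_8)+(m_1-1).
\]
So $m_1=\dots=m_8\le2$, and divisibility of $\sum m_i$ by $3$ forces $m_1=2$. Thus $\alpha=2\delta+\ep_9$. This is not in $\Sigma_0$, because $p(\alpha)=2=2p(\delta)+p(\ep_9)$.
\end{proof}

\section{Two fourfolds}\label{four}

\subsection{}\label{Fw}
Two cones of dimension four need individual treatment. For a general study of quiver varieties of this dimension see \cite{LS}.

We identify the root and weight lattices of $E_8$. In Bourbaki's numbering, the coefficients of the fundamental weights $\omega_1,\dots,\omega_8$ at the branch vertex are
\begin{equation}\label{coeff}
10,\ 15,\ 20,\ 30,\ 24,\ 18,\ 12,\ 6 .
\end{equation}
The dominant weights $w$ with $(w,w)\le4$ are $0$, $\vartheta=\omega_8$ and $\varpi=\omega_1$. We have $\varpi=\vartheta+\vartheta'$, where $\vartheta'$ is the highest root of $E_7$ and $(\vartheta,\vartheta')=0$.

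For $w$ dominant, add to $E_8$ a vertex $v$ joined to each $i$ by $(w,\ep_i)$ arrows, and put $F_w=\N(\ep_v+w)$. Then $p(\ep_v+w)=\frac12(w,w)$. The cone $F_0$ is a point and $F_\vartheta=\E$.

Call a full subquiver $K\subseteq Q$ of type $E_8$ \emph{balanced} for $\alpha$ if $(\alpha,\ep_i)=0$ for all $i\in K$. For such a $K$, consider a point $M\oplus\bigoplus_{i\in K}S_i^{\oplus w_i}$, where $M$ is simple (or stable) and not supported on $K$. Then $(w,\ep_i)=-(\alpha-w,\ep_i)\ge0$ by \cite[Lemma 7.2]{CB1}, and $p(\alpha-w)=p(\alpha)-\frac12(w,w)$. So $w$ is dominant, $(w,w)\le2p(\alpha)$, and the local model at this point is
\begin{equation}\label{Fmodel}
\C^{2p(\alpha)-(w,w)}\times F_w .
\end{equation}
Here we assume that the parameters vanish on $K$.

\subsection{The first fourfold}\label{first}
We study $F_\varpi$ through the Hilbert square of $\E$. The singularities of such Hilbert squares were examined by Yamagishi \cite{Ya}.

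\begin{prop}
The cone $F_\varpi$ is not a homology manifold, and $T(F_\varpi\times\C^{2k})=\{0\}\times\C^{2k}$.
\end{prop}

\begin{proof}
Let $H$ be the reduced Hilbert scheme of two points on $\E$. By \cite{CGGS}, it is the quiver variety for the framed $\tilde E_8$ quiver with dimension vector $\ep_\infty+2\delta$ and $\lambda=0$. The stability condition vanishes on $E_8$ but not at the extending vertex. A point of $H$ thus has one stable summand whose support contains $\infty$. Its other summands are supported on $E_8$, so they are vertex simples. By \eqref{Fmodel}, every local model of $H$ is $\C^4$, $\C^2\times\E$ or $F_\varpi$. It therefore suffices to show that $H$ is not a homology manifold.

Write $\E=\{x^2+y^3+z^5=0\}$, and let $\C^\times$ act with weights $15,10,6$. An invariant open subset of $H$ consists of the ideals
\[
(z^2-sz-t,\ x-a-bz,\ y-c-dz)
\]
that contain $x^2+y^3+z^5$. The coordinates $s,t,a,b,c,d$ have weights $6,12,15,9,10,4$. So the fixed locus of the group of fourth roots of unity is given by $s=a=b=c=0$. On this locus, $x^2+y^3+z^5$ reduces to $(d^3t+t^2)z$. The fixed locus is therefore the curve $t(t+d^3)=0$, which has two branches at the origin. But by Smith's theorem \cite[\S V.16]{Bre}, each component of the fixed set of a $2$-group on a homology manifold is a homology manifold over $\Z/2$. This proves the first claim.

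By \ref{Fw}, the only leaf closure in $F_\varpi$ other than $\{0\}$ and $F_\varpi$ is $\N(\ep_v+\vartheta')$. This is the Kleinian singularity of type $E_7$, which is not a homology manifold either. The second claim follows, since $T$ is a leaf closure and a manifold.
\end{proof}

\subsection{The second fourfold}\label{second}
Let $\gamma$ and $\delta$ be as in \ref{En}.

\begin{prop}
We have $\gamma\in\Sigma_0$, and $T(\N(\gamma)\times\C^{2k})=\{0\}\times\C^{2k}$.
\end{prop}

\begin{proof}
Since $2\delta\not\le\gamma$, Lemma \ref{En} shows that the only elements of $\Sigma_0$ strictly below $\gamma$ are $\delta$ and the $\ep_i$. Any decomposition of $\gamma$ into these has $\sum p\le1<p(\gamma)$, so $\gamma\in\Sigma_0$. There are three leaves: the origin, a leaf $Z$ with closure $\N(\delta)=\E$, and the open leaf $U$.

We have $\gamma-\delta=(1;0,1,2,2,2,2,2,2,2,1)$. So the local quiver at $y\in Z$ has the vertices $0,2,3,\dots,10$, and a vertex $*$ of dimension one for the summand of dimension $\delta$. The vertex $*$ carries a loop and is joined to $9$. Without the loop this is $\tilde D_{10}$ with its minimal imaginary root. The local model is thus $\C^2\times\C^2/\Gamma$, where
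\[
\Gamma=\langle a,b\mid a^{16}=1,\ b^2=a^8,\ bab^{-1}=a^{-1}\rangle,\qquad \Gamma^{\mathrm{ab}}=(\Z/2)^2 .
\]
In particular, $U$ is the set of manifold points, also after multiplying by $\C^{2k}$.

Suppose that the claim fails. Then $T=\overline Z\times\C^{2k}$. Let $j$ be the inclusion of $U$. By Theorem \ref{cs}, the sheaf $R^2j_*\Z$ is locally constant along $\overline Z$. Its stalk at the origin is $H^2(U,\Z)$, so restriction to a neighbourhood of $y$ gives an isomorphism
\begin{equation}\label{res}
H^2(U,\Z)\longrightarrow H^2(S^3/\Gamma,\Z)=\mathrm{Hom}(\Gamma,\C^\times).
\end{equation}
Every class in $H^2(U,\Z)$ is then $2$-torsion. It is therefore the Chern class of the algebraic line bundle attached to an \'etale double cover.

Regard the vertex $10$ as a framing. Then $U$ is open in the smooth Nakajima variety with the same dimension vector, and line bundles on $U$ extend to that variety. Its integral cohomology is generated by the Chern classes of the tautological bundles $V_i$, by McGerty and Nevins \cite{MN}. Hence the classes $c_1(V_i)$ generate $H^2(U,\Z)$.

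On $(\C^2\setminus0)/\Gamma$ the tautological bundles are the flat bundles of the irreducible representations $\rho_t$ of $\Gamma$, with $\rho_{10}$ trivial \cite{KN}. Put $\rho_1=0$. By Theorem \ref{local}, $V_i$ restricts to the bundle of $\rho_i\oplus\rho_*^{\oplus\delta_i}$.

We have $\rho_*(b)=-1$. For $3\le i\le9$, the representation $\rho_i$ is induced from the $(10-i)$th power of a faithful character of $\langle a\rangle$, so $\det\rho_i(b)=(-1)^{9-i}$. Replacing $b$ by $ab$ if necessary, we may assume that $\rho_2(b)=1$ and $\rho_0(b)=-1$. Thus $\det\rho_i(b)=(-1)^{\delta_i}$ for every $i$. So all the characters $\det(\rho_i\oplus\rho_*^{\oplus\delta_i})$ are trivial on $b$, and $\rho_*$ is not in the image of \eqref{res}. This is a contradiction.
\end{proof}

\section{Separating the leaves}\label{ind}

\subsection{}\label{upper}
This section is devoted to the proof of the following result.

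\begin{prop}
For every cone $Y$ we have $T(Y)\subseteq D(Y)$.
\end{prop}

We use induction on the codimension of $L(Y)$; codimension zero is trivial. Call a leaf $Z$ of $Y$ \emph{ordinary} if the germ of $Y$ at a point of $Z$ is isomorphic to the germ at $0$ of a cone without icosahedral factors. If moreover $Z\ne L(Y)$, the induction hypothesis applies to that cone. It shows that $Z$ has the same dimension as its topological stratum. By Lemma \ref{closure},
\begin{equation}\label{key}
T(Y)\subseteq T(\overline Z)\subseteq\overline Z\qquad\text{for every ordinary leaf }Z\ne L(Y).
\end{equation}

\subsection{Products and symmetric powers}
Suppose that $Y$ has at least two singular prime factors. Group the factors as $Y=Y_1\times Y_2$, with both $Y_i$ singular. Let $Z$ be the open leaf of $D(Y_1)\times Y_2$. The germ of $Y$ along $Z$ is obtained by replacing each $\sym^m\E$ in $Y_1$ by $\sym^m\C^2$, and $Y_2$ by an affine space. So $Z$ is ordinary, and $T(Y)\subseteq D(Y_1)\times Y_2$. By symmetry $T(Y)\subseteq D(Y_1)\times D(Y_2)=D(Y)$.

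We may now assume that $Y$ is the product of one singular prime factor and an affine space. We suppress the affine space in the notation; each statement used below allows for it. Write $T=T(Y)$.

Let the factor be $\sym^m(\C^2/\Gamma)$. For $\Gamma=1$ use Lemma \ref{symm}. Otherwise the open leaf of the diagonal is ordinary, so $T$ lies in the diagonal $\C^2/\Gamma$. If $\Gamma=\I$, this is the claim. If not, the diagonal is not a homology manifold, so $T=\{0\}$.

\subsection{}\label{bal}
It remains to prove that $T=L(Y)$ when $Y=\N(\alpha)$, where $\alpha\in\Sigma_0$ has no cut and $p(\alpha)>1$. We may assume that $\alpha$ has support $Q$. By Lemma \ref{factor}, a leaf can fail to be ordinary only if there is a balanced $K$ such that each $S_i$, $i\in K$, occurs in its points with multiplicity exactly $\vartheta_i$.

\begin{lem}
Suppose that $K$ is balanced and that the entry of $\alpha$ at its branch vertex is at most $10$. Then $(Q,\alpha)$ is the pair defining $F_\varpi$.
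\end{lem}

\begin{proof}
We have $\alpha|_K=\sum n_i\omega_i$, where $n_i$ is the sum of $\alpha_j$ over the arrows joining $i$ to vertices $j\notin K$. By \eqref{coeff}, $\alpha|_K$ is $\vartheta$ or $\varpi$. So exactly one arrow leaves $K$, and its other end $v$ has $\alpha_v=1$. As there is no cut, $Q$ has no further arrows. The case of $\vartheta$ is excluded because $p(\alpha)>1$.
\end{proof}

\subsection{Loops}
Suppose that a vertex $i$ has $g\ge1$ loops. Then $m=\alpha_i\ge2$, since there is no cut. Consider the sums of one-dimensional modules in which the $m$ summands at $i$ are distinct, while the summands at each other vertex are all isomorphic. They form a leaf $Z\ne L(Y)$.

If $Z$ were not ordinary, some balanced $K$ would have $\alpha|_K=\vartheta$, contrary to Lemma \ref{bal}. The closure of $Z$ is the product of $\sym^m\C^{2g}$ and an affine space, because traces of cycles restrict to the power sums. By \eqref{key} and Lemma \ref{symm}, $T=L(Y)$.

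\subsection{Small imaginary roots}\label{small}
From now on $Q$ has no loops, so $L(Y)=\{0\}$. Suppose that there is a positive $\beta\le\alpha$ with $(\beta,\beta)\le0$ and all entries at most $4$. Choose it minimal. Lemma \ref{minimal} applies, and $\beta$ is not of type $\tilde E_8$. Let $Z$ be the open leaf of $\N(\beta)\subseteq Y$.

If $Z$ is ordinary, then $T\subseteq Z\cup\{0\}$. This set is not a homology manifold, so $T=\{0\}$. If $Z$ is not ordinary, then some balanced $K$ has $\alpha|_K=\vartheta+\beta|_K$. The entry at its branch vertex is at most $6+4$. So $Y=F_\varpi$ by Lemma \ref{bal}, and Proposition \ref{first} gives $T=\{0\}$.

\subsection{The remaining quivers}
Suppose finally that there is no $\beta$ as in \ref{small}. Then $Q$ is a tree. As there is no cut, $\alpha_i\ge2$ at every vertex of valency at least two. A subquiver of type $\tilde D$ would therefore give such a $\beta$, so there is none.

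By Lemma \ref{minimal}, $\alpha\ge\delta$ for some subquiver of type $\tilde E_8$. Hence $Q$ is a tree with three arms, obtained by prolonging those of $\tilde E_8$. Prolonging one of the two shorter arms by a vertex $j$ creates a subquiver $\tilde E_6$ or $\tilde E_7$. Its minimal imaginary root is at most $\delta+\ep_j\le\alpha$, which is excluded. So $Q=E_n$, and $n\ge10$ because $p(\alpha)>1$.

Use the notation of \ref{En}. The only subquiver of type $E_8$ is $K=\{0,\dots,7\}$. If it is balanced, then $\alpha$ restricts to $\alpha_8\delta$ on $E_9$. Recall that $\alpha_8\ge3$.

For $j\ge1$ with $j\delta\le\alpha$, let $Z_j$ be the leaf consisting of the sums of $M^{\oplus j}$ and vertex simples, with $M$ simple of dimension $\delta$. Its closure is $Z_j\cup\{0\}$. It is ordinary unless $K$ is balanced and $\alpha_8=j+1$. In particular $Z_1$ is ordinary.

Suppose that $2\delta\le\alpha$. Then either $Z_2$ is ordinary, or $3\delta\le\alpha$ and $Z_3$ is ordinary. The closures of distinct $Z_j$ meet only in $0$, so $T=\{0\}$ by \eqref{key}.

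Suppose that $2\delta\not\le\alpha$. Then $K$ is not balanced, so every leaf is ordinary. By Lemma \ref{En} we have $\gamma\le\alpha$. Apply \eqref{key} to the open leaf of $\N(\gamma)\subseteq Y$. Proposition \ref{second} gives $T\subseteq T(\N(\gamma))=\{0\}$. This completes the proof of Proposition \ref{upper}. \qed

\section{The icosahedral factors}\label{ico}

\subsection{}\label{tools}
We use three results from geometric topology. Dimensions in this subsection are real.
\begin{enumerate}
\item (Cannon and Edwards; see \cite{Ca} and \cite[Theorem 1.5]{GS}.) A polyhedral homology manifold of dimension at least $5$ whose vertex links are simply connected is a topological manifold.
\item (See \cite[Chapter 5]{DV}.) Let $B$ be a manifold of dimension at least $5$, and let $A\subset B$ be a closed subset which is a manifold of codimension at least $3$. Suppose that each point of $A$ has arbitrarily small neighbourhoods $U$ with $U\setminus A$ simply connected. Then $A$ is locally flat in $B$.
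\item (Quinn \cite[\S1]{Qu}.) Let a finite group $G$ act on a manifold $M$. Suppose that the fixed sets of all subgroups are manifolds of dimension at least $5$, and that all inclusions between them are locally flat. Then $M/G$ is homotopically stratified by orbit type, and its homeomorphism group is transitive on each component of each stratum.
\end{enumerate}

\subsection{}\label{lower}
\begin{prop}
Let $Y$ be a cone, written as in \eqref{model}, with $(k,r)\ne(0,1)$. Then $D(Y)\subseteq T(Y)$.
\end{prop}

\begin{proof}
For $r=0$ there is nothing to prove, so we may assume that $k+r\ge2$. Let $G=\prod S_{m_j}$ act on $M=\C^{2k}\times\prod\E^{m_j}$. Then $Y=M/G\times Y'$ and $D(Y)=M^G\times\{0\}$. It suffices to verify the hypotheses of \ref{tools}(3).

The fixed set of a subgroup is defined by equating some of the coordinates in $\E$. It is isomorphic to $\C^{2k}\times\E^l$ with $l\ge r$. This is a polyhedral homology manifold of real dimension at least $8$. The link of each of its points is a join of at least two connected $3$-manifolds, so it is simply connected. By \ref{tools}(1), every fixed set is a manifold.

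Let $A\subsetneq B\cong\C^{2k}\times\E^l$ be two fixed sets. The real codimension of $A$ is at least $4$. Take a point of $A$ at which exactly $s$ of the $l$ coordinates vanish. It has small neighbourhoods $U=\Omega/\I^s$ in $B$, with $\Omega$ a product of balls. The preimage $\tilde A\subset\Omega$ of $A$ is a finite union of complex submanifolds of codimension at least two. So $\Omega\setminus\tilde A$ is simply connected.

Each factor $\I$ fixes a point of $\Omega\setminus\tilde A$: take the corresponding coordinate to be zero, and the other coordinates general. By Armstrong's theorem \cite{Ar}, $\pi_1(U\setminus A)$ is the quotient of $\I^s$ by the subgroup generated by the elements with a fixed point. It is therefore trivial. By \ref{tools}(2), $A$ is locally flat in $B$.
\end{proof}

\subsection{}
We can now prove the first two theorems.

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{local}, the first assertion is a statement about $T(Y)$ for the local model $Y$. If $(k,r)\ne(0,1)$, Propositions \ref{upper} and \ref{lower} give $T(Y)=D(Y)$. If $(k,r)=(0,1)$, then $T(Y)$ is $\{0\}$ or $\E$. The surface $\E$ is not a manifold, as its local fundamental group is $\I$. So $T(Y)=\{0\}$.

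The topological stratum through $x$ is an irreducible union of leaves. By the first assertion, its dense leaf is the one of type $\hat\tau$. So two points lie in the same topological stratum exactly when they have the same $\hat\tau$. Now apply \ref{cs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
(2) If $r\ge1$ at some point, then there are nearby points at which $X$ is locally the product of $\E$ and a smooth variety. So if there is no leaf with transverse singularity $E_8$, then $r=0$ everywhere. If $\dim X\le2$, then $r\ge1$ forces $(k,r)=(0,1)$. In both cases $\hat\tau=\tau$ for all $\tau$.

Conversely, let $\dim X\ge4$. Along a leaf with transverse singularity $E_8$, the variety $X$ is a manifold by \ref{tools}(1). So this leaf lies in the same topological stratum as the open leaf.

(1) Points of one leaf have analytically isomorphic neighbourhoods. Leaves of a given dimension are open and closed in their union. It therefore suffices to show that a subanalytic homeomorphism of germs preserves the dimension of the leaf. Such a map preserves the germ of the topological stratum. That germ is a point or $\C^{2k}\times\E^r$, so we need only show that $r$ is a subanalytic invariant of the latter.

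No germ $\C^{2j}\times\E$ is subanalytically homeomorphic to a ball. Indeed, its singular locus would become a closed subanalytic set of real codimension four. The complement of such a set is locally simply connected, whereas the local fundamental group here is $\I$. Points of this form are dense in the singular locus of $\C^{2k}\times\E^r$. Hence the smooth locus is exactly the set of points that have a neighbourhood subanalytically homeomorphic to a ball. Its local fundamental group $\I^r$ is thus an invariant, and so is $r$.
\end{proof}

\section{Symplectic reflection algebras}\label{sra}

\subsection{}
Let $Q$ be the McKay quiver of $\Gamma$, with an extra vertex $\infty$ joined to the extending vertex. In this section the extending vertex is called $0$. Put $\alpha=\ep_\infty+n\delta$. By \cite[Theorem 1.4 and \S6.7]{Ma}, $\mx Z_{\mathbf c}\cong\N(\lambda,\alpha)$ for the following $\lambda$. For $i\ne\infty$, the entry $\lambda_i$ is the trace of $\sum_{g\ne1}\underline c(g)g$ on the $i$th irreducible representation, with $\frac12c_1|\Gamma|$ subtracted when $i=0$. The entry $\lambda_\infty$ is determined by $\lambda\cdot\alpha=0$.

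The element $\sum\underline c(g)g$ has trace zero on the regular representation. So $\lambda\cdot\delta=-\frac12c_1|\Gamma|$, and $\underline c=0$ if and only if $\lambda_i=0$ for all $i\ne0,\infty$. If $c_1\ne0$ then $\alpha\in\Sigma_\lambda$. Indeed, by \cite[Lemma 9.2]{CB1}, a proper decomposition of $\alpha$ into positive roots with $\sum p\ge p(\alpha)$ must contain $\delta$.

\subsection{}
\begin{proof}[Proof of Theorem \ref{C}]
Suppose that some local model has an icosahedral factor, and take $\beta_1,\dots,\beta_8$ as in Lemma \ref{factor}. Their multiplicities are at least two, so they vanish at $\infty$. Modulo $\delta$ they span a unimodular sublattice of type $E_8$ in the finite root lattice of $\Gamma$. That lattice is indecomposable, so $\Gamma\cong\I$.

If $c_1=0$, then $\lambda$ vanishes on $\delta$ and on the $\beta_i$, so $\lambda=0$. If $c_1\ne0$, the lemma gives $0=(\alpha,\beta_i)=-(\beta_i)_0$. The $\beta_i$ then span the root lattice of the subquiver $E_8$, and $\lambda$ vanishes on it. In both cases $\underline c=0$. For all other $(\Gamma,\mathbf c)$, Theorem \ref{B} shows that the leaves are the topological strata. In particular, if the variety is then a manifold, it has one leaf and is smooth.

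Now let $\Gamma=\I$ and $\underline c=0$. We must find a leaf with transverse singularity $E_8$, and a point at which the variety is not a manifold. For $c_1=0$ the variety is $\sym^n\E$. It has transverse singularities $E_8$ and $A_1$, which suffices.

Let $c_1\ne0$. We claim that $\alpha-w\in\Sigma_\lambda$ for $w=\vartheta$ and $w=\varpi$. The vector $\ep_\infty+m\delta$ is a root for every $m\ge0$. Reflecting it in the real root $\delta-\vartheta$, and then in $\delta-\vartheta'$, gives
\[
\ep_\infty+(m+1)\delta-\vartheta\qquad\text{and}\qquad\ep_\infty+(m+2)\delta-\varpi .
\]
So $\alpha-w$ is a root. A proper decomposition of it into positive roots orthogonal to $\lambda$ consists of roots of $E_8$ and one root $\alpha-w'$ with $w'>w$. Since $w$ is dominant, $(w',w')>(w,w)$. Hence $p(\alpha-w')<p(\alpha-w)$, which proves the claim.

By \eqref{Fmodel}, both $\C^{2n-2}\times\E$ and $\C^{2n-4}\times F_\varpi$ occur as local models. The second is not a manifold, by Proposition \ref{first}.
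\end{proof}

\section{Examples}\label{ex}

\subsection{A singular reduction which is a manifold}
Add a loop to $\tilde E_8$ at the extending vertex, and keep the dimension vector $\delta$. The cone is $\C^2\times\E$. It has two leaves and one topological stratum. By Theorem \ref{A}(1), no homeomorphism taking a singular point to a smooth point is subanalytic.

\subsection{Symmetric powers}
Let $\Gamma\ne1$. The leaves of $\sym^n(\C^2/\Gamma)$ are indexed by pairs $(j,\nu)$. Here $j$ is the multiplicity of the origin, and the partition $\nu$ of $n-j$ records the other multiplicities. If $\Gamma\ne\I$, these leaves are the topological strata.

If $\Gamma=\I$ and $0<j<n$, the leaf $(j,\nu)$ lies in the same topological stratum as $(0,\nu\cup\{j\})$. The point $(n,\emptyset)$ is the exceptional case of Theorem \ref{B}. So $\sym^n\E$ has one topological stratum for each partition of $n$, and one more consisting of that point.

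\end{document}
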